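# Flow on Imprecise Terrains Is ∃ℝ-Complete, Even on Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a triangulated terrain on which the elevation of each vertex is known only up to an interval, and on which water follows the direction of steepest descent across the surface. Driemel, Haverkort, Löffler and Silveira proved that it is NP-hard to decide whether water can flow from one given point to another. We show that this problem is complete for the existential theory of the reals. It stays complete on a triangulated square grid in which every vertex has an integer elevation with the same error ±1, and the hardness does not depend on how ties are broken. On rectilinear grids it is complete even when all numbers in the input are polynomially bounded.

## 1 Introduction

Where water goes on a terrain depends on elevations that are never measured exactly. One way to account for this, introduced by Gray and Evans [9] for shortest paths, is to give every vertex an interval of possible elevations. A choice of one elevation per vertex is a *realization*, and one asks what can happen in some realization. This model has also been used for removing local extrema [10] and, recently, for placing watchtowers [13].

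Driemel et al. [8] studied water flow in this model and found a sharp contrast. In the *network model*, where water moves only along edges, they compute all vertices that may drain to a given vertex in $O(n\log n)$ time, and in $O(n)$ time on grids. In the *surface model*, where water also crosses triangles, they prove that it is NP-hard to decide whether a point $s$ may drain to a point $t$. To our knowledge this is still the best lower bound, and the exact complexity has not been determined.

Their reduction uses triangles that become thinner as the formula grows, and it needs all vertices except a few control vertices to be exact. Well-shaped triangles do simplify flow on precise terrains. A steepest-descent path can have $\Theta(n^2)$ segments in general [2], but only $O(n)$ if all angles are bounded from below [3]. One might therefore hope that a grid with a uniform error bound is easier.

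The class that settles both questions is $\exists\mathbb R$, which consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities has a real solution; see [16] for a survey. It contains NP and lies in PSPACE [4], and a recent preprint places it in the counting hierarchy [14].

**Results.** In Section 3 we prove that the problem is $\exists\mathbb R$-hard on triangulated square grids with integer elevations and error $\pm1$ (Theorem 1). In the positive instances, water reaches $t$ for a whole open set of realizations. In the negative instances, it does not reach $t$ even if it takes every option at every tie. In Section 4 we prove membership in $\exists\mathbb R$ for arbitrary triangulations, so the problem is $\exists\mathbb R$-complete (Theorem 2). In particular, it is not in NP unless $\mathrm{NP}=\exists\mathbb R$. In Section 5 we show that realizations may need exponentially many bits, that the triangulation can be fixed in advance, and that polynomially bounded numbers suffice on rectilinear grids (Theorem 3). Section 6 lists what remains open.

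## 2 Preliminaries

### 2.1 Basic definitions and notation

An ***imprecise terrain*** is a triangulation of a polygon with $n$ vertices at rational points, together with a closed rational interval for each vertex. A ***realization*** $h$ assigns to each vertex $u$ an elevation $h_u$ from its interval, and is extended linearly over the triangles. A ***cell*** is a vertex, an open edge or an open triangle. The ***descent vector*** of a triangle is $-\nabla h$, and its length is the ***slope*** of the triangle.

A ***grid terrain*** is a square of the integer lattice in which each unit square is split by one of its diagonals. A terrain has ***error bound*** $\Delta$ if every interval has the form $[z-\Delta,z+\Delta]$ for an integer $z$.

### 2.2 The flow model

A direction at a point is ***steepest*** if its rate of descent is non-negative and maximal among all directions at that point. A ***flow path*** is a polygonal path that continues in a steepest direction at every point except its last. The problem ***Potential Flow*** asks, for an imprecise terrain and rational points $s$ and $t$, whether some realization has a flow path from $s$ to $t$.

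This definition is generous: water takes all options at a tie, and may cross flat areas. At the other extreme, we say that water flows ***stably*** from $s$ to $t$ if every realization in some non-empty open set has a flow path from $s$ to $t$ along which the steepest direction is unique and strictly descending.

The next two lemmas concern triangulations without obtuse angles.

**Lemma 1.** *Let $\mu(x)$ be the lowest elevation of a vertex of the cell that contains $x$. If no angle is obtuse, then $\mu$ never increases along a flow path.*

*Proof.* The value cannot increase when the path moves into a cell of higher dimension. Nor can it increase when the path runs along an edge or across a horizontal triangle. So suppose the path follows the descent vector of a triangle to its boundary.

If it arrives in an open edge $uv$, then $h$ increases along the altitude from $uv$ to the third vertex. The foot of this altitude lies on $uv$, so the third vertex is higher than $\min(h_u,h_v)$. If it arrives at a vertex $u$, then $\nabla h$ points from $u$ into the triangle and makes an acute angle with both edges at $u$. Hence $u$ is the lowest vertex. ∎

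**Lemma 2.** *Suppose that no angle is obtuse, and that every vertex in a set $U$ is lower than every vertex outside $U$. Let $K$ be the union of the cells with all vertices in $U$. Then at each point of $K$, every steepest direction stays in $K$.*

*Proof.* Consider a direction that leaves $K$ at $x$. If the cell it enters has only one vertex in $U$, the direction ascends. Otherwise it enters a triangle with an edge $uv\subseteq K$, and $x$ lies on this edge.

Write the direction as $\alpha\tau+\beta\omega$. Here $\tau$ is a unit vector from $x$ along the edge, $\omega$ is the inward unit normal, $0\le\alpha<1$ and $\beta>0$. As in Lemma 1, $h$ increases along $\omega$. So the rate of descent is less than $\alpha$ times that of $\tau$, and it is therefore negative or smaller than that of $\tau$. ∎

### 2.3 Tools from real algebraic geometry

An instance of ***ETR-INV*** consists of variables ranging over $[\frac12,2]$ and equations of the forms $x=1$, $x+y=z$ and $xy=1$. Abrahamsen, Adamaszek and Miltzow [1] proved that deciding satisfiability is $\exists\mathbb R$-complete. We write $N$ for the number of variables plus the number of equations.

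We also use a bound of Jeronimo, Perrucci and Tsigaridas [11, Theorem 1]. Let $C$ be a compact connected component of a set defined by $l$ polynomial equations and non-strict inequalities in $k\ge2$ variables, and let $f$ be a further polynomial. Suppose all these polynomials have degree at most an even number $d$ and integer coefficients of absolute value at most $H$, where $H\ge 2k+2l$. Then $\min_C f$ is zero or has absolute value at least $(2^{4-k/2}Hd^k)^{-k2^kd^k}$.

Applying this to the sum of the squared residuals gives the following.

**Observation 1.** *If an ETR-INV instance is unsatisfiable, then every assignment of values in $[\frac12,2]$ violates some equation by at least $2^{-2^{O(N)}}$.*

## 3 ∃ℝ-hardness in the surface model

We reduce from ETR-INV. After an overview, we turn the equations into a system of inequalities, the system into a program, and the program into a terrain. We then prove correctness.

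### 3.1 Overview of the construction

As in [8], a single stream runs between high walls and has to pass a sequence of tests, and water that fails a test ends in a local minimum. Our tests, however, compare real numbers exactly. The numbers are the deviations of vertices from their nominal elevations.

**Channels.** Water passes through a nominally level channel only if the deviations do not increase along it. Such a channel carries a real number from one place to another.

**Stations.** Suppose two triangles share a ridge that descends from a vertex. Water at that vertex enters the steeper triangle. The component of the slope along the ridge is the same in both, so the comparison is exactly linear in the four elevations. Comparing a triangle with an edge gives a quadratic inequality instead.

**Links.** A vertex far below the stream can influence such a comparison, and can take part in a second one later, when the stream has descended to its level. Thus the stream can write a number and read it back. Links on the same side of the stream are nested, so the two sides behave like two stacks.

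**Uniform errors.** Each vertex that ought to be exact is useful to the water in one direction only. We put the favourable end of its interval at the intended elevation.

### 3.2 A system of inequalities

Our quadratic tests will produce the following two functions on $[-2,\infty)$:

$$g_+(a)=40+a-\sqrt{1600+40a}=\tfrac12a+\tfrac1{320}a^2+O(a^3),$$

$$g_-(a)=50+a-\sqrt{(40+a)^2+900}=\tfrac15a-\tfrac9{2500}a^2+O(a^3).$$

Both vanish at $0$ and have derivative strictly between $0$ and $1$.

A ***form*** is a sum of terms $\pm z$, where each $z$ is a variable and repetitions are allowed. A ***system*** is a list of inequalities of the types

$$\text{(A)}\ \ \lambda>0,\qquad \text{(B)}\ \ \lambda'<g_\pm(\lambda),\qquad \text{(C)}\ \ \tfrac1{100}<\lambda<1,$$

where $\lambda$ and $\lambda'$ are forms. A solution is ***small*** if, in each form, the absolute values of the terms add up to at most $\frac1{20}$. A ***weak solution*** satisfies the non-strict versions of the inequalities.

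The idea of replacing a curved constraint by its second-order term at a doubly exponentially small scale is due to Miltzow and Schmiermann [15]. We need a version with a gap between strict and weak solutions.

**Lemma 3.** *From an ETR-INV instance $I$ we can compute a system in polynomial time that has a small solution if $I$ is satisfiable, and no weak solution otherwise. One of its variables, $\varepsilon$, lies in $(0,2^{-2^N}]$ in every weak solution.*

*Proof.* Put
$$\varphi_+(x)=\frac{g_+(40x)-20x}{5},\qquad \varphi_-(x)=\frac{10x-g_-(50x)}{9}.$$
The inequalities $\lambda'<\varphi_+(\lambda)$ and $\lambda'>\varphi_-(\lambda)$ can be written as inequalities of type (B). There is an integer $\kappa\ge1$ such that $|\varphi_\pm(x)-x^2|\le\kappa|x|^3$ whenever $|x|\le1/\kappa$.

Let $B=1000\kappa$, let $D$ be an integer constant that is large compared with $B$, and let $J$ be a large constant multiple of $N$. We introduce variables $\varepsilon_0,\dots,\varepsilon_{J+1}$ with

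$$\tfrac1{100}<D\varepsilon_0<1,\qquad \varphi_-(\varepsilon_i)<2\varepsilon_{i+1},\qquad \varepsilon_{i+1}<\varphi_+(\varepsilon_i).\tag{1}$$

Write $\varepsilon=\varepsilon_J$ and $\theta=B\varepsilon_{J+1}$. Each variable $x$ of $I$ gets a variable $X$ with $\varepsilon-\theta<2X$ and $X<2\varepsilon+\theta$. An equation $x=1$ becomes $|X-\varepsilon|<\theta$, and $x+y=z$ becomes $|X+Y-Z|<\theta$. An equation $xy=1$ becomes

$$\begin{aligned}\varphi_-(X-Y)+\varphi_-(2\varepsilon)&<\varphi_+(X+Y+\theta),\\ \varphi_-(X+Y-\theta)&<\varphi_+(X-Y)+\varphi_+(2\varepsilon).\end{aligned}\tag{2}$$

We express (2) by types (A) and (B), using one auxiliary variable per term.

Suppose $I$ has a solution. Set $\varepsilon_0=1/(80D)$, $\varepsilon_{i+1}=\frac34\varepsilon_i^2$ and $X=\varepsilon x$. Then (1) and the linear inequalities hold, and $0<\theta\le\varepsilon$. If $xy=1$, then $(X+Y)^2=(X-Y)^2+(2\varepsilon)^2$ and $X+Y\ge2\varepsilon$. So with squares in place of $\varphi_\pm$, both lines of (2) hold with a margin of at least $3\varepsilon\theta>2B\varepsilon^3$. Returning to $\varphi_\pm$ costs at most $3\kappa(7\varepsilon)^3<2B\varepsilon^3$, so (2) holds.

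We have $D\varepsilon_0=\frac1{80}$. All other forms have a number of terms bounded independently of $D$, and each term is $O(1/D)$. Hence the solution is small.

Conversely, take a weak solution. By induction, (1) gives $0<\varepsilon_i\le1/D$ and
$$0.45\,\varepsilon_i^2\le\varepsilon_{i+1}\le1.1\,\varepsilon_i^2.$$
Hence $0<\varepsilon\le2^{-2^J}$ and $0<\theta\le1.1B\varepsilon^2\le\varepsilon$. It follows that $0\le X\le3\varepsilon$, so all arguments in (2) have absolute value at most $7\varepsilon$.

The numbers $x=X/\varepsilon$ lie within $O(\varepsilon)$ of $[\frac12,2]$ and satisfy the linear equations of $I$ up to $O(\varepsilon)$. Dividing (2) by $\varepsilon^2$ gives $|4xy-4|=O(\varepsilon)$. The implied constants are absolute. After moving each $x$ to the nearest point of $[\frac12,2]$, Observation 1 and the choice of $J$ show that $I$ is satisfiable. ∎

### 3.3 Programs

A ***program*** is a sequence of $m$ instructions acting on two stacks, which are empty at the start and at the end. Its unknowns are the stack items and the ***accumulators*** $a_0,\dots,a_m$. Instruction $i$ imposes the following inequalities on $a=a_{i-1}$ and $a'=a_i$.

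| instruction | action on a chosen stack | inequalities |
|---|---|---|
| reset | none | $a>0>a'$ |
| push | add a new item $y$ | $a'<a+y$ |
| pop$_\gamma$, for $\gamma\in\{-1,0,1\}$ | remove the top item $y$ | $a'<a-y-\gamma$ |
| match | remove the top item $y$ | $a'<y<a$ |
| bend$_\pm$ | none | $a'<g_\pm(a)$ |

We write pop for pop$_0$. A program consists of non-empty ***blocks*** that are separated and enclosed by single resets. No item is removed in the block that pushed it.

A ***solution*** satisfies all inequalities with all unknowns in $(-1,1)$. A ***weak solution*** satisfies the non-strict inequalities with items in $[-1,1]$ and accumulators in $[-2,2]$.

**Lemma 4.** *From a system we can compute a program in polynomial time with the following properties. If the system has a small solution, the program has a solution. In every weak solution of the program, certain designated items form a weak solution of the system.*

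*Proof.* We first build five operations. Below, the $x_j$ are removed items and the $y_j$ are new items. Each inequality follows by eliminating the accumulators, which start below $0$ and end above $0$ in every block.

- *Sum.* A block of $k$ pops followed by $l$ pushes, with $1\le k+l\le3$, imposes $y_1+\dots+y_l>x_1+\dots+x_k$.
- *Max.* First use Sum to replace the top item $x_1$ by an item $x_1'>x_1$. Then use a block that pushes $y$ on the other stack, matches $x_1'$ and pops $x_2$. This block imposes $y>x_1'>x_2$. Together the two blocks impose $y>\max(x_1,x_2)$.
- *Curve.* The block pop, bend$_\pm$, pop imposes $x_2<g_\pm(-x_1)$.
- *Const.* A block of 100 pops, the fiftieth with $\gamma=1$, imposes $x_1+\dots+x_{100}<-1$.
- *Drop.* The block pop$_{-1}$ imposes $x_1<1$.

In a weak solution the non-strict inequalities follow. Conversely, suppose the items satisfy the strict inequality and have absolute value below $\frac14$. Then accumulators in $(-1,1)$ exist: take them just below their upper bounds, and in Drop take the last one just above $0$. For Const we need this converse only when every $x_j<-\frac1{100}$. In that case we take the accumulator after $j$ pops close to $j/100$ for $j<50$, and close to $j/100-1$ for $j\ge50$.

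View the two stacks as one list, with their tops meeting at a gap. A Sum with $k=l=1$ moves the gap past an item and replaces that item by a larger one. The inequalities above are open, and they stay true when a removed item is decreased. So these moves can be ignored, and we may apply the operations anywhere in the list. We now derive two more operations.

*Fork.* To the right of an item $x$, create $u_2,u_1,y_1,y_2$ as two nested pairs with $u_i+y_i>0$. Replace $u_2,u_1$ by an item $u>\max(u_1,u_2)$. Remove $x,u$ with the inequality $x+u<0$. This leaves two items $y_1,y_2>x$. They can be arbitrarily close to $x$: take $u=-x-\eta$, $u_i=-x-2\eta$ and $y_i=x+3\eta$.

*Swap.* We adapt the crossing by addition of Dobbins et al. [7]; see also Lubiw et al. [12]. Extend two adjacent items $x,y$ to the list $\bar x,x',x,y,y',\bar y$, where $\bar x+x'>0$ and $y'+\bar y>0$. Form $\hat x>\max(x',x)$ and $\hat y>\max(y,y')$, and then $z>\hat x+\hat y$. Fork $z$, so that the list becomes $\bar x,z_1,z_2,\bar y$. Finally form
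$$y^*>\bar x+z_1,\qquad x^*>z_2+\bar y.$$
Since $\bar x+\hat x>0$ and $\hat y+\bar y>0$, we get $y^*>y$ and $x^*>x$. The two items have changed places. They can again be arbitrarily close to their old values: take $x'=x$, $y'=y$, and everything else just above its lower bound.

Now we write the program. For each variable $z$ of the system we create two items with positive sum, which *stand for* $z$ and $-z$. The first is the designated item. With Fork, Swap and Sum we can produce, anywhere in the list, an item that stands for any given form. We check the inequalities as follows.

- For (A), we remove an item for $-\lambda$ by a Sum with $k=1$ and $l=0$.
- For (B), we apply Curve to items for $-\lambda$ and $\lambda'$.
- For (C), we apply Const to 100 items for $-\lambda$, and Drop to an item for $\lambda$.

At the end we drop all remaining items. The program has polynomial length.

In a weak solution, give each variable the value of its designated item. By induction, every item is at least the form it stands for. Since $g_\pm$ is increasing, the checks imply the non-strict inequalities of the system.

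Conversely, given a small solution, we can keep every item arbitrarily close to the form it stands for. All items, including the auxiliary ones, then have absolute value at most $\frac1{10}$ plus an arbitrarily small amount, and all checks hold strictly. ∎

### 3.4 Details of the terrain

**Stations.** Each instruction becomes a ***station*** with an entrance and an exit. A push station and the pop or match station that removes its item share one vertex $b$, the ***link vertex***, and together form one gadget. Figure 1 shows all gadgets on the integer lattice, with $v=(0,0)$ in each. The entrances are $v,v'$ and the exits are $w,w'$.

```
   push (below) and              bend+             bend-
   pop or match (above)

               o                     r                     r
               |                     |                   / |
               w'                o - v - e         o - v - e
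             / |                     | / |             |
       p - c'- e'- r                 c - w             w
         \ | / | /                       |             |
           b - v'                        o             o
         / |     \
   o - v - e       o
       | / |                     reset
       c - w
           |                     o - v - w - o
           o
```

*Figure 1. The gadgets. Vertices marked* o *belong to channels. In a match station the diagonal $v'r$ is omitted.*

In the left gadget, the push station has $c=(0,-1)$, $e=(1,0)$, $w=(1,-1)$ and $b=(1,1)$. The other station has $v'=(2,1)$, $e'=(2,2)$, $c'=(1,2)$, $w'=(2,3)$, $p=(0,2)$ and $r=(3,2)$. The four channels leave the gadget towards the west, south, east and north.

**Global layout.** Draw the instructions from left to right along a path. Join each push by an arc to the instruction that removes its item, above the path for one stack and below it for the other. The arcs do not cross.

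Contract every arc. The result is a plane graph of maximum degree four. Around a contracted arc, the edges appear in the cyclic order: into the push, out of the push, into the removal, out of the removal. Up to reflection, this is the order of the four channels in Figure 1.

Subdivide parallel edges and compute an orthogonal grid drawing with the same embedding. This takes polynomial time and area [17]. Scale the drawing by a constant factor and replace the nodes by rotated or reflected gadgets. Replace the edges by ***channels***, that is, lattice paths from each exit to the next entrance. There is room to do this so that the only horizontal or vertical adjacencies among these vertices are those in Figure 1 and those along the channels. Let $s$ be the first entrance and $t$ the last exit.

All other lattice points in a surrounding square are ***walls***. Every unit square without a diagonal in Figure 1 has a wall as a corner, and we split it by a diagonal that ends in a wall. Let $K$ be the union of the cells with no wall vertex. Then $K$ consists exactly of the channels and of the vertices, edges and triangles in Figure 1.

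**Elevations.** Each vertex $u$ gets an integer ***nominal elevation*** $\nu(u)$, and we call $\delta_u=h_u-\nu(u)$ its ***deviation***. Ordinarily the interval of $u$ is given by $\delta_u\in[-1,1]$. For a vertex marked $\uparrow$ below it is $\delta_u\in[0,2]$, and for a vertex marked $\downarrow$ it is $\delta_u\in[-2,0]$. So the terrain has error bound 1.

We assign nominal elevations backwards, starting from $\nu(t)=0$. A channel and the exit that precedes it get the nominal elevation of the entrance that follows. If the exit of a station has nominal elevation $L$, the station is as follows.

| station | nominal elevations |
|---|---|
| reset | $v:L+20\ (\uparrow)$; $\ w:L\ (\downarrow)$ |
| push | $v:L+2d$; $\ c:L+d\ (\uparrow)$; $\ e,w:L$; where $d=L-\nu(b)$ |
| pop$_\gamma$ | $v':L+40$; $\ b:L+20$; $\ e',c',w':L$; $\ r:L-20-\gamma\ (\downarrow)$; $\ p:-1000$ |
| match | $v',b,e',c',w':L$; $\ r,p:-1000$ |
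| bend$_+$ | $v:L+40$; $\ c:L+10\ (\uparrow)$; $\ e,w:L$; $\ r:L-10\ (\downarrow)$ |
| bend$_-$ | $v:L+50$; $\ e:L+10\ (\downarrow)$; $\ w:L$; $\ r:L-20\ (\downarrow)$ |

When we reach a push, $\nu(b)\ge0$ has already been fixed by a later station. A reset lies in between, so $d\ge20$. Every entrance is at most $3L+50$, so all elevations have $O(m)$ bits.

The walls get nominal elevation $\nu(s)+10$. By Lemma 2, water from $s$ stays in $K$ in every realization, and steepest directions can be determined within $K$.

### 3.5 Correctness of the reduction

**Lemma 5.** *In no realization does a flow path from $s$ to $t$ meet a link vertex, a vertex $r$, the vertex $e'$ of a match station, or an open triangle $veb$, $v'e'r$ or $ver$.*

*Proof.* Each vertex $r$ is a strict local minimum.

At a link vertex $b$, the edge $bp$ descends with slope above 700. The cells of the push station ascend from $b$, and the remaining cells at $b$ that do not contain $p$ have slope below 60. So water from $b$ enters a cell with vertex $p$. As $h_p<h_t$, Lemma 1 shows that it never reaches $t$. The same argument applies to $e'$ in a match station, with $r$ in place of $p$.

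In each of the three listed triangles, $b$ or $r$ is strictly the lowest vertex, and the two edges at this vertex bound no other triangle of $K$. By Lemma 1, water in the triangle cannot leave the triangle and these two edges except through that vertex. ∎

**Lemma 6.** *If some realization has a flow path from $s$ to $t$, then the program has a weak solution in which each item equals the deviation of its link vertex.*

*Proof.* The path avoids the link vertices. Without them, $K$ is a chain of stations and channels, so the path visits all entrances and exits in order.

Let $a_0=\delta_s$, and let $a_i$ be the deviation of the $i$-th exit. Channels are nominally level, so the $i$-th entrance has deviation at most $a_{i-1}$. All inequalities of a program stay true when $a$ increases. It therefore suffices to verify them with $a$ equal to the deviation of the entrance. In each station we consider the last time the path leaves the entrance before it reaches the exit.

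*Reset.* The intervals give $a\ge0\ge a'$.

*Push.* The descent vector of $vce$ has eastward component $h_v-h_e>0$ and southward component $h_v-h_c>0$. The descent vector of $veb$ has the same eastward component, and its northward component $h_e-h_b$ lies strictly between $0$ and $h_v-h_e$. So each vector points from $v$ into the interior of its triangle, and these are the only candidates for a steepest direction.

By Lemma 5 the path enters $vce$, which must then be at least as steep as $veb$. This means $h_v-h_c\ge h_e-h_b$, that is,
$$\delta_e\le a+y-\delta_c\le a+y.$$
Lemma 1 gives $h_w\le h_e$, and so $a'\le\delta_e\le a+y$.

*Pop.* The same argument applies to the triangles $v'be'$ and $v'e'r$. It gives $h_{v'}-h_b\ge h_{e'}-h_r$, and hence
$$a'\le\delta_{e'}\le a-y-\gamma+\delta_r\le a-y-\gamma.$$

*Match.* The path avoids $b$ and $e'$, so it must pass through the open triangle $v'be'$. Lemma 1 gives $a'\le y$. Suppose that $h_b>h_{v'}$. Then the edge $v'b$ ascends, and since the angle at $v'$ is right, $h$ increases along the inward normal of $v'e'$. As in Lemma 2, no steepest direction leads into the triangle from $v'$ or from the edge $v'e'$. This is a contradiction, so $y\le a$.

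*Bend$_+$.* The candidates at $v$ are the descent vector of $vce$ and the edge $vr$. The path takes the former, so
$$(30+a-\delta_c)^2+(40+a-\delta_e)^2\ge(50+a-\delta_r)^2.$$
Since $\delta_c\ge0\ge\delta_r$, we obtain $(40+a-\delta_e)^2\ge1600+40a$. With Lemma 1, $a'\le\delta_e\le g_+(a)$.

*Bend$_-$.* The candidates are the edge $vw$ and the descent vector of $ver$, which points into that triangle because $0<h_e-h_r<h_v-h_e$. The path takes the edge, so
$$(50+a-a')^2\ge(40+a-\delta_e)^2+(30+\delta_e-\delta_r)^2.$$
For $\delta_e,\delta_r\in[-2,0]$ the right-hand side decreases in both variables. It is thus at least $(40+a)^2+900$, which gives $a'\le g_-(a)$. ∎

**Lemma 7.** *If the program has a solution, then water flows stably from $s$ to $t$.*

*Proof.* We choose the deviations as follows.

- Each link vertex gets the value of its item.
- The $i$-th exit gets $a_i$, and the $i$-th entrance gets slightly less than $a_{i-1}$. The deviations decrease strictly along each channel.
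- In push, pop, match and bend$_+$ stations, $e$ or $e'$ gets slightly more than the exit, and $\delta_{c'}=\delta_{e'}$.
- All other deviations are $0$.

These values lie in the intervals. If the adjustments are small enough, the inequalities of the program still hold strictly with the entrance in place of $a$, and with $e$ or $e'$ in place of $a'$ in the four types of station just named. So every comparison of slopes in Lemma 6 is won strictly by the intended direction. In a reset or bend$_-$ station, the water runs along the edge $vw$.

In a push or bend$_+$ station, it crosses $vce$ to the open edge $ce$ and enters $cwe$, whose strictly lowest vertex is $w$. It reaches $w$ directly or along one of the edges $cw$ and $ew$, which bound no other triangle of $K$.

In a pop or match station we have $h_{v'}>h_b>h_{e'}=h_{c'}>h_{w'}$. The water crosses $v'be'$ to the open edge $be'$. The descent vectors of $bc'e'$ and $c'e'w'$ both point due north. So the water crosses the open edge $c'e'$, arrives in the open edge $c'w'$, and follows that edge to $w'$.

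At each exit other than $t$, the only descending direction is the next channel, which leads to the next entrance. Thus the water reaches $t$, and its direction is always unique and strictly descending.

A small perturbation of the elevations preserves the strict inequalities we used. It turns the two northward vectors only slightly, so the water still meets the same open edges in those triangles. Hence the conclusion holds on a non-empty open set of realizations. ∎

Lemmas 3, 4, 6 and 7 together give the following.

**Theorem 1.** *From an ETR-INV instance $I$ we can compute in polynomial time a grid terrain with error bound 1 and two vertices $s$ and $t$ with the following properties. If $I$ is satisfiable, water flows stably from $s$ to $t$. Otherwise no realization has a flow path from $s$ to $t$. In particular, Potential Flow is $\exists\mathbb R$-hard on such terrains, under any rule for ties and flat areas that selects among flow paths.*

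## 4 Membership in ∃ℝ

We now allow arbitrary triangulations. The quadratic bound on steepest-descent paths is due to de Berg et al. [2]. We include a proof that covers ties and flat areas.

**Lemma 8.** *If a realization has a flow path from $s$ to $t$, then it has one with $O(n^2)$ segments, each with its relative interior in a single cell.*

*Proof.* All points of a cell have the same steepest directions. If the path returns to a horizontal cell, it is level in between, and we can shortcut it within that cell. So we may assume that it meets each horizontal cell, including each vertex, in at most one point or segment. Elsewhere it descends strictly.

Cut the path at these visits, and wherever it passes the elevation of a vertex. This leaves $O(n)$ descending pieces, each in an open slab between two consecutive vertex elevations. We show that each piece has $O(n)$ segments.

If a piece starts to run along an edge, no adjacent triangle descends away from that edge, and the piece stays on it to its end. Until then, it crosses one triangle after another. Every triangle that meets the slab has exactly two edges that meet the slab. These triangles therefore form paths and cycles, and the piece advances along one of them without turning back.

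Suppose it goes around a cycle twice. Among the edges it crosses, let $f$ have the smallest slope $\sigma$. A triangle is strictly steeper than an edge through which the piece enters it, so every triangle on the cycle has slope greater than $\sigma$. If the piece drops by $\Delta$ between two crossings of $f$, its length in the plane between them is less than $\Delta/\sigma$. But $\Delta/\sigma$ is the distance between the two crossing points, a contradiction. ∎

**Theorem 2.** *Potential Flow is $\exists\mathbb R$-complete, both on arbitrary imprecise terrains and on grid terrains with error bound 1.*

*Proof.* Hardness is Theorem 1. For membership, we use real variables for the elevations and for the $O(n^2)$ breakpoints of the path from Lemma 8.

For each segment, we take a disjunction over the cell that contains its starting point and the cell that contains its interior. We require its direction to be steepest in both. A positive maximal rate of descent is attained along an incident edge or by the descent vector of an incident triangle. So this requirement is a Boolean combination of polynomially many sign conditions and comparisons of squared slopes. The resulting existential formula has polynomial size. ∎

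The same proof applies if water is required to stop on flat areas.

## 5 Extensions

### 5.1 Precision of realizations

**Corollary 1.** *There are arbitrarily large grid terrains with $n$ vertices and error bound 1 on which water flows stably from $s$ to $t$, but on which every rational realization with a flow path from $s$ to $t$ needs $2^{n^{\Omega(1)}}$ bits.*

*Proof.* Apply the reduction to a satisfiable instance of size $N$, so that $n=N^{O(1)}$. By Lemmas 3, 4 and 6, in every realization with such a path, one fixed link vertex exceeds an integer by an amount in $(0,2^{-2^N}]$. ∎

If the elevations are independent and uniform in their intervals, then on these terrains the probability that water reaches $t$ is positive but at most $2^{-2^N}$. Theorem 1 also shows that it is $\exists\mathbb R$-hard to decide whether this probability is positive.

### 5.2 A fixed triangulation

**Corollary 2.** *There is one doubly periodic choice of diagonals for which Theorem 1 holds. The input is then only a matrix of elevations and the vertices $s$ and $t$.*

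*Proof.* Up to translation, there are finitely many rotated and reflected gadgets. For each, reserve a patch in the period that carries the diagonals required by the gadget and by short straight initial parts of its channels.

Scale the orthogonal drawing by a large constant multiple of the period, and put each gadget on a nearby patch of its type. Keep the channels well apart, with long straight stretches between their bends. An unwanted edge of $K$ can then arise only as a diagonal across a bend. In that case we turn the corner vertex into a wall and let the channel use the diagonal. Channels are still induced paths, so the proofs are unchanged. ∎

### 5.3 Small numbers

The elevations in Theorem 1 have polynomially many bits, but their values grow exponentially. We can avoid this growth by allowing unequal spacing. A ***rectilinear grid*** is a product of two finite sets of integers, with each rectangle split by a diagonal.

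**Theorem 3.** *Potential Flow is $\exists\mathbb R$-complete on rectilinear grids with a common error bound, even if the coordinates, the elevations and the error bound are integers bounded by a polynomial in $n$. The dichotomy of Theorem 1 holds for these instances as well.*

*Proof.* Let $\rho=m$. We let each reset descend by $20\rho$ instead of 20, and replace each push by two consecutive stations. As before, $L$ denotes the nominal elevation of the exit of the station.

The first station has the shape of a push station, with a local minimum $r$ in place of $b$. We stretch its row of squares between $c$ and $v$ to height $\rho$, and set
$$v:L+40\rho;\qquad c:L+20\rho\ (\uparrow);\qquad e,w:L;\qquad r:L-20\ (\downarrow).$$
The comparison at $v$ becomes $(h_v-h_c)/\rho\ge h_e-h_r$. So this station imposes $a''<a/\rho$ on a new intermediate accumulator $a''$.

The second station is the push station itself, with the row between $e$ and $b$ stretched to height $\rho$. With $d=(L-\nu(b))/\rho\ge20$, we set
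$$v:L+\lceil2d\rceil;\qquad c:\nu(v)-d\ (\uparrow);\qquad e,w:L.$$
The comparison becomes $h_v-h_c\ge(h_e-h_b)/\rho$, so this station imposes $a'<\rho a''+y$. Together the two stations impose $a'<a+y$, and $a''$ can be chosen in $(-1,1)$.

To make room, scale the orthogonal drawing by a further factor $O(m)$ and shift the gadgets so that no two share a row or a column. Stretching a row or column then affects only the intended station and some channels. No angle becomes obtuse, and the descent vectors at $v$ still point into their triangles. Hence Lemmas 5, 6 and 7 carry over.

An instruction whose exit is at $L$ now has its entrance at no more than $(1+2/m)L+O(m)$. So all elevations are $O(m^2)$. They are multiples of $1/\rho$, and multiplying them by $\rho$ does not change any flow path. This gives integer elevations with error bound $\rho$. ∎

## 6 Conclusions

We have determined the complexity of potential flow in the surface model: it is $\exists\mathbb R$-complete. Well-shaped triangles, a uniform error bound and the exclusion of degenerate realizations do not make it easier, even in combination. On grids, the linear-time algorithm of [8] for the network model thus has no polynomial-time counterpart in the surface model unless $\mathrm P=\exists\mathbb R$.

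Two narrower cases remain open. Our gadgets use diagonals of both orientations, so we do not cover the grid in which all diagonals are parallel. We also obtain square cells and polynomially bounded elevations only separately. It would be interesting to know whether requiring both at once makes the problem easier.

## References

[1] M. Abrahamsen, A. Adamaszek, and T. Miltzow. The art gallery problem is ∃ℝ-complete. In *Proc. 50th STOC*, pages 65–73, 2018. arXiv:1704.06969.

[2] M. de Berg, P. Bose, K. Dobrindt, M. van Kreveld, M. Overmars, M. de Groot, T. Roos, J. Snoeyink, and S. Yu. The complexity of rivers in triangulated terrains. In *Proc. 8th CCCG*, pages 325–330, 1996.

[3] M. de Berg, O. Cheong, H. Haverkort, J.-G. Lim, and L. Toma. The complexity of flow on fat terrains and its I/O-efficient computation. *Computational Geometry*, 43, 2010.

[4] J. Canny. Some algebraic and geometric computations in PSPACE. In *Proc. 20th STOC*, pages 460–467, 1988.

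[7] M. G. Dobbins, L. Kleist, T. Miltzow, and P. Rzążewski. Completeness for the complexity class ∀∃ℝ and area-universality. arXiv:1712.05142.

[8] A. Driemel, H. Haverkort, M. Löffler, and R. I. Silveira. Flow computations on imprecise terrains. *Journal of Computational Geometry*, 4(1):38–78, 2013. arXiv:1111.1651.

[9] C. Gray and W. Evans. Optimistic shortest paths on uncertain terrains. In *Proc. 16th CCCG*, 2004.

[10] C. Gray, F. Kammer, M. Löffler, and R. I. Silveira. Removing local extrema from imprecise terrains. *Computational Geometry*, 45, 2012.

[11] G. Jeronimo, D. Perrucci, and E. Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. *SIAM Journal on Optimization*, 23(1), 2013. arXiv:1112.0544.

[12] A. Lubiw, T. Miltzow, and D. Mondal. The complexity of drawing a graph in a polygonal region. arXiv:1802.06699.

[13] B. McCoy and B. Zhu. Optimistic imprecise shortest watchtower in 1.5D and 2.5D. arXiv:2601.13165.

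[14] A. Meiburg. ∃ℝ ⊆ CH. arXiv:2610.10514.

[15] T. Miltzow and R. F. Schmiermann. On classifying continuous constraint satisfaction problems. *TheoretiCS*, 3, Article 10, 2024. arXiv:2106.02397.

[16] M. Schaefer, J. Cardinal, and T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006.

[17] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing*, 16(3):421–444, 1987.
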